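\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hn}{\hat\nabla}
\allowdisplaybreaks

\begin{document}

\title[Static Quasi-Local Mass of Incompressible Tori]{Static Quasi-Local Mass of Incompressible Tori Without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaee, Hung, and Khuri proved positivity of the static Brown-York mass for a torus with Gauss curvature greater than $-1$ and positive mean curvature, bounding a 3-manifold with scalar curvature at least $-6$, a trapped inner boundary, and restricted topology. We prove positivity and rigidity for a class of nonconvex reference tori, and allow the mean curvature to be negative down to an explicit threshold. The inner boundary may be empty, and the only topological requirement is that the torus be incompressible. The result holds for all 3-manifolds, and for spin manifolds of every higher dimension. Examples in dimension three show that incompressibility is necessary, and that none of the curvature thresholds at the boundary can be shifted by any $\varepsilon>0$. For positive mean curvature we also obtain a Penrose-type inequality with the optimal constant.
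\end{abstract}

\maketitle

\section{Introduction}

How much convexity does a Shi-Tam inequality require? The theorem of Shi and Tam \cite{ShiTam} bounds the total mean curvature of the boundary of a compact 3-manifold with nonnegative scalar curvature by that of its isometric image in $\mathbb{R}^3$. It assumes that the image is convex, and that the given mean curvature is positive. Eichmair, Miao, and Wang \cite{EMW} weakened the first assumption in higher dimensions. The second cannot simply be dropped, since the total mean curvature is then unbounded \cite{Baer2,ZWang}. If the mean curvature is bounded below, upper bounds for spin fill-ins were found by B\"ar \cite{Baer1}, Frenck-Hanke-Hirsch \cite{FHH}, and Chow \cite{Chow}. These depend on the lower bound, and in general do not recover the total mean curvature of the reference surface.

For tori the natural reference space is the Kottler manifold
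\begin{equation}
M_0=(\mathbb{R}\times T^{n-1},\ b=ds^2+e^{2s}\sigma),
\end{equation}
where $\sigma$ is flat of volume $|T|_\sigma$. It is static with potential $V=e^s$. Suppose that a boundary component $(\Sigma,\gamma)$ of a compact manifold $(\Omega^n,g)$ is isometric to a graph $\Sigma_0=\{s=v\}\subset M_0$. Its static Brown-York mass is
\begin{equation}
m^S_{BY}(\Sigma)=\frac{1}{8\pi}\int_\Sigma V(H_0-H)\,dA,
\end{equation}
where $H$ and $H_0$ are the outward mean curvatures in $\Omega$ and $M_0$.

Alaee, Hung, and Khuri \cite{AHK} proved that $m^S_{BY}(\Sigma)\geq0$, with rigidity, when $n=3$, $R\geq-6$, and $\Sigma$ has Gauss curvature $K>-1$ and $H>0$. They assume that $\Omega$ is orientable, that the remaining boundary $\Sigma_h$ is nonempty and trapped, that $H_2(\Omega,\Sigma_h;\mathbb{Z})=0$, and that the inclusion of $\Sigma$ has a left homotopy inverse. They also give a Penrose-type inequality, whose constant depends on the solution of an auxiliary equation. Related work includes positive mass theorems for toroidal ends \cite{CGNP,GT}, estimates for fill-ins of flat tori \cite{YWang}, and the use of incompressibility in \cite{CLSZ}.

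In this paper both convexity assumptions of \cite{AHK} are relaxed, and both are governed by one function. Let $h_0$ and $\nu$ be the second fundamental form and upward unit normal of $\Sigma_0$, put $\kappa=b(\nu,\partial_s)>0$, and define
\begin{equation}\label{Q}
Q=H_0^2-|h_0|^2+2\kappa H_0=R_\gamma+n(n-1)-2V^{-1}\Delta_\gamma V .
\end{equation}
The second equality follows from the Gauss equation and $\nabla_b^2V=Vb$. Strictly convex graphs have $Q>0$, and so do many nonconvex ones. When $Q>0$, let $\omega$ be the largest function on $\Sigma$ such that
\begin{equation}\label{omega}
0<\omega\leq n-1,\qquad \tfrac{n-2}{n-1}\,\omega^2+2\omega\leq Q .
\end{equation}
For $n=3$ this is $\omega=\min\{2,\sqrt{4+2Q}-2\}$, and for a level torus $\omega=n-1$. We call $\Sigma$ \emph{incompressible} if $\pi_1(\Sigma)\to\pi_1(\Omega)$ is injective. Let $A$ be the infimum of the areas of hypersurfaces in $\Omega$ that separate $\Sigma_h$ from $\Sigma$. Thus $A=|\Sigma_h|$ if $\Sigma_h$ is outer-minimizing.

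\begin{theorem}\label{main}
Let $(\Omega^n,g)$, $n\geq3$, be a compact connected Riemannian manifold whose universal cover is spin, with $R\geq-n(n-1)$ and $\partial\Omega=\Sigma\sqcup\Sigma_h$. Let $\Sigma_h$, which may be empty, have $H\leq n-1$ with respect to the inner normal. Assume that $\Sigma$ is an incompressible torus, isometric to a graph $\Sigma_0\subset M_0$ with $Q>0$, and that $H>-\omega$ on $\Sigma$.
\begin{enumerate}
\item The mass satisfies $m^S_{BY}(\Sigma)\geq0$.
\item Equality holds if and only if $(\Omega,g)$ is isometric to the region of $M_0$ between a level torus and $\Sigma_0$, by a map extending the given embedding.
\item If $H>0$ on $\Sigma$, and $H\leq(n-1)\tau$ on $\Sigma_h$ for a constant $\tau\in[0,1]$, then
\begin{equation}\label{penrose}
m^S_{BY}(\Sigma)\geq\frac{(n-1)|T|_\sigma}{16\pi}\,(1-\tau^2)\left(\frac{A}{|T|_\sigma}\right)^{\frac{n}{n-1}}.
\end{equation}
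The constant is optimal for every $n$ and $\tau$.
\end{enumerate}
\end{theorem}

In dimension three the spin condition is automatic. Moreover, Fillastre, Izmestiev, and Veronelli \cite[Theorem 1.2]{FIV} proved that every smooth metric on $T^2$ with $K>-1$ is induced on the smooth strictly convex boundary of a hyperbolic cusp, that is, on a strictly convex graph in some $M_0$. Such a graph has $Q>2(K+1)$, which gives the following statement free of embedding hypotheses.

\begin{cor}
Let $(\Omega,g)$ be a compact connected 3-manifold with $R\geq-6$. Let $\Sigma$ be an incompressible boundary torus with
\[
K>-1,\qquad H>\max\{-2,\,2-2\sqrt{K+2}\},
\]
and suppose that any other boundary components have $H\leq2$ with respect to the inner normal. Then $m^S_{BY}(\Sigma)$ is defined, and (1)--(3) hold.
\end{cor}

A left homotopy inverse forces incompressibility, so the positivity and rigidity statements of \cite{AHK} are included. The corollary also covers manifolds with connected boundary, such as the exterior of any nontrivial knot. The next result shows that the hypotheses are sharp.

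\begin{prop}\label{sharp}
Let $n=3$ and $\varepsilon>0$. Conclusion (1) becomes false after any one of the following changes:
\begin{enumerate}
\item[(a)] $H\leq2$ on $\Sigma_h$ is replaced by $H\leq2+\varepsilon$;
\item[(b)] $H>-\omega$ is replaced by $H>-\omega-\varepsilon$;
\item[(c)] $Q>0$ is replaced by $Q>-\varepsilon$, even if $H>0$ and $H_0>0$.
\end{enumerate}
Furthermore, every compact connected 3-manifold with a compressible boundary torus carries a metric of negative mass that satisfies all the other hypotheses.
\end{prop}

\begin{remark}
We do not claim that $\omega$ is the best threshold for each individual $\Sigma_0$. We also do not know whether (3) holds for all $H>-\omega$, or whether the spin assumption can be removed for $n\geq4$.
\end{remark}

The proof of (1) records the existence of $\Omega$ in the sign of a single eigenvalue $\mu(\gamma,H)$ on $\Sigma$. Boundary inequalities of this kind come from Witten's argument \cite{Witten}, and are due to Hijazi-Montiel-Raulot \cite{HMR}; see also \cite{BLG}. The form used here appears for connected boundary in Chow \cite[Corollary 2.3]{Chow}, and it gives (1) directly when $\Sigma_0$ is a level torus. We reduce the general case to that one by two deformations that preserve $\mu\geq0$. The first, which is the main step, is a nonlinear diffusion that makes $H$ positive while keeping $\gamma$ fixed. The second is a collar in the manner of Bartnik \cite{Bartnik}, Shi-Tam \cite{ShiTam}, Eichmair-Miao-Wang \cite{EMW}, and Lu-Miao \cite{LuMiao}, arranged to reach a level torus in finite time. Spinors were applied to Penrose-type inequalities by Herzlich \cite{Herzlich}. For (3) we use a nonlinear Dirac equation, which detects the area $A$.

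The reference flow is constructed in Section \ref{flow}, and the extension in Section \ref{ext}. Sections \ref{eig} and \ref{diff} treat the eigenvalue and the diffusion, and Section \ref{nonlin} the nonlinear Dirac equation. Theorem \ref{main} is proved in Section \ref{proof}, and Proposition \ref{sharp} in Appendix \ref{app}. Throughout we write $k=n-1$.

\section{An Outward Flow}\label{flow}

For the graph of $v$, set $u=\frac12e^{-2v}$. A direct computation gives
\begin{equation}\label{graph}
\kappa^{-2}=1+\frac{|du|_\sigma^2}{2u},\qquad h_0=\kappa e^{2v}\left(\sigma+\nabla_\sigma^2u\right).
\end{equation}
In particular strict convexity is a convex condition on $u$; compare \cite[Section 2.2]{FIV}.

\begin{prop}\label{pflow}
A graph $\Sigma_0$ with $Q>0$ can be joined to a level torus in finite time by two consecutive smooth flows of graphs, with normal speed $F>0$, along which $Q>0$ and $H_0>0$.
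\end{prop}

\begin{proof}
Consider $\Sigma_0\times S^1$ in the $(n+1)$-dimensional Kottler manifold $(M_0\times S^1,b+V^2d\vartheta^2)$. Its principal curvatures are those of $\Sigma_0$ together with $\kappa$, and their second symmetric function is $\sigma_2=Q/2$. They are all positive at a maximum of $v$. By connectedness they lie everywhere in the cone $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}$. On this cone $\sigma_2$ is strictly increasing in each variable, so $H_0=\partial\sigma_2/\partial\kappa>0$.

We use the following case of Scheuer's theorem \cite[Theorem 1.3]{Scheuer}. In a warped product $ds^2+e^{2s}\bar\sigma$ over a flat torus, the flow with speed $\sigma_2^{-1/2}$ starting from a graph with curvatures in $\Gamma_2$ has a unique solution for all time. The solution consists of such graphs, and their principal curvatures differ from $1$ by $O(te^{-2s})$. Comparison with level tori shows that $\min s$ grows at least linearly, so the graphs become strictly convex in finite time. By uniqueness the flow is $S^1$-invariant, and it descends to the first flow in $M_0$.

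Let $u$ describe the resulting strictly convex graph, and fix a constant $0<u_*<\min u$. By \eqref{graph}, the functions $(1-t)u+tu_*$, $0\leq t\leq1$, describe strictly convex graphs. They move strictly upward and end at a level torus. Parametrizing them normally gives the second flow.
\end{proof}

\section{A Bartnik-Shi-Tam Extension}\label{ext}

Consider a smooth flow as above, so that $b=F^2dt^2+\gamma_t$ in the region swept out. On each leaf define
\begin{equation}
\mathcal{A}\beta=V^{-1}\dv(V^2\nabla\beta)=\Delta(V\beta)-\beta\Delta V .
\end{equation}
The next lemma follows \cite{EMW} and \cite[Proposition 2.2]{LuMiao}. We include the proof because it uses only $Q>0$ and $H_0>0$.

\begin{lemma}\label{collar}
Given $H>0$ on the initial leaf, there is a metric $g_+=N^2dt^2+\gamma_t$ of scalar curvature $-nk$ on the whole region, whose leaves have positive mean curvature $H=\eta H_0$ with the given initial value. Moreover
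\begin{equation}\label{mono}
\frac{d}{dt}\int V(H_0-H)\,dA=-\frac12\int VFQ\,\frac{(1-\eta)^2}{\eta}\,dA\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $N=V\beta$, so that $\eta=F/N$. By the variation formula for mean curvature and \eqref{Q}, the scalar curvature is $-nk$ exactly when
\begin{equation}\label{Hdot}
\partial_tH=-\mathcal{A}\beta+\tfrac12V\beta\left(Q-\eta^2(H_0^2+|h_0|^2)\right).
\end{equation}
Since $H=a/\beta$ with $a=FH_0/V>0$, this reads
\[
a\,\partial_t\beta=\beta^2\mathcal{A}\beta+c\beta-\tfrac12VQ\beta^3,
\]
where $c$ is a smooth function determined by the reference flow. As $Q>0$, the maximum principle bounds $\beta$ above, and below by a positive constant, on bounded time intervals. Standard parabolic theory \cite{LSU} then gives a smooth solution.

Next use $\partial_tV=F\kappa V$, $\partial_tdA=FH_0\,dA$, and $\int V\mathcal{A}\beta=0$ in \eqref{Hdot} to find
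\begin{equation}\label{total}
\frac{d}{dt}\int VH\,dA=\frac12\int VFQ\,(\eta+\eta^{-1})\,dA .
\end{equation}
The case $\eta=1$ is the formula for $H_0$, and subtracting gives \eqref{mono}.
\end{proof}

Applying the lemma to the two flows in turn produces a compact collar that ends at a flat torus. This suffices for parts (1) and (2).

For part (3) we continue along the level tori, where $g_+=w^2ds^2+e^{2s}\sigma$ and
\[
k\,\partial_sw=e^{-2s}w^2\Delta_\sigma w+\tfrac{nk}{2}(w-w^3).
\]
Comparison with spatially constant solutions gives $w-1=O(e^{-ns})$. As in \cite[Section 3]{AHK}, the bounded function $e^{ns}(w-1)$ solves a linear uniformly parabolic equation in the time variable $-\frac12e^{-2s}$. The leading coefficient is uniformly continuous and the other is bounded. Hence
\begin{equation}\label{decay}
|w-1|+|dw|_\sigma=O(e^{-ns}),
\end{equation}
with $d$ taken along the tori. Denote the complete extension by $(\Omega_+,g_+)$. By \eqref{mono},
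\begin{equation}\label{minf}
m_\infty:=\lim_{s\to\infty}\frac1{8\pi}\int_{\{s\}\times T^k}V(k-H)\,dA\leq m^S_{BY}(\Sigma).
\end{equation}

\section{A Boundary Eigenvalue}\label{eig}

Let $\hat\Omega$ be the cover of $\Omega$ corresponding to $\pi_1(\Sigma)\cong\mathbb{Z}^k$. One component of $\partial\hat\Omega$ is a copy of $\Sigma$, and we keep this name for it. The other components may be noncompact. All of them have outward mean curvature at least $-k$.

The inclusion $\Sigma\subset\hat\Omega$ is an isomorphism on $\pi_1$, so $\hat\Omega$ is orientable. Since the universal cover is spin, $w_2(\hat\Omega)$ is pulled back from the classifying space $T^k$. It vanishes on $\Sigma\simeq T^k$, and is therefore zero. As $H^1(\hat\Omega;\mathbb{Z}_2)=H^1(\Sigma;\mathbb{Z}_2)$, we may choose the spin structure that induces the periodic one on $\Sigma$. For this structure, flat metrics on $\Sigma$ have a basis of parallel spinors.

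We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, and use the convention $X\cdot X=-|X|^2$. Set
\[
\hn_X=\nabla_X-\tfrac i2X\cdot,\qquad P=-i\sum_je_j\cdot\hn_{e_j}=\tfrac n2-iD .
\]
To a spinor $\psi$ associate $\rho=|\psi|^2$ and the 1-forms
\[
Z(X)=\langle iX\cdot\psi,\psi\rangle,\quad E(X)=2\langle\hn_X\psi,\psi\rangle,\quad W(X)=E(X)+2\langle iX\cdot P\psi,\psi\rangle .
\]
Then $|Z|\leq\rho$ and $d\rho=Z+E$. By direct computation and the Lichnerowicz formula,
\begin{align}
\dv Z&=n\rho-2\langle P\psi,\psi\rangle,\label{divZ}\\
\dv W&=2|\hn\psi|^2-2|P\psi|^2+\tfrac12(R+nk)\rho.\label{divW}
\end{align}

On a hypersurface with unit normal $\nu$ and mean curvature $H$, write $\psi=\psi_++\psi_-$ for the splitting into $\pm1$ eigenspaces of $J=i\nu\cdot$. The intrinsic Dirac operator $\mathcal{D}$ anticommutes with $J$. Summing over a tangential frame,
\begin{equation}\label{L}
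L_H:=2\mathcal{D}+kJ-H=2\nu\cdot\sum_ae_a\cdot\hn_{e_a},\qquad W(\nu)=\langle L_H\psi,\psi\rangle .
\end{equation}
Where $\psi_+=0$, it follows that
\begin{equation}\label{mit}
Z(\nu)=-\rho,\qquad W(\nu)=-(k+H)\rho .
\end{equation}

Let $M$ be $\hat\Omega$ or, when $H>0$, the union $\hat\Omega\cup_\Sigma\Omega_+$. In the second case the pieces are glued in Gaussian coordinates, so the metric is Lipschitz. The induced metrics and mean curvatures match at each interface. By \eqref{L}, the interfaces therefore contribute nothing to the integral of \eqref{divW}. Let $\mathcal{H}$ be the space of $H^1$ spinors with $\xi_+=0$ on $\partial M$, where $\nu$ is the outer normal.

\begin{lemma}\label{iso}
The map $P:\mathcal{H}\to L^2$ is an isomorphism, and $\int\langle P\xi,\xi\rangle\geq\frac n2\|\xi\|_{L^2}^2$ for $\xi\in\mathcal{H}$.
\end{lemma}

\begin{proof}
Compactly supported spinors are dense in $\mathcal{H}$, by completeness. Integrating \eqref{divZ} and \eqref{divW} and using \eqref{mit} gives the stated inequality, together with $\|\hn\xi\|_{L^2}\leq\|P\xi\|_{L^2}$. So $P$ is injective with closed range.

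An element $\phi\in L^2$ of the cokernel solves $iD\phi=-\frac n2\phi$ weakly, with $\phi_-=0$ on $\partial M$. This boundary condition is elliptic, so $\phi\in H^1_{loc}$ \cite{BB}; across the interfaces this follows from Friedrichs' lemma. For $\phi$ we have $\dv Z=-n\rho$ and $Z(\nu)=\rho$. Thus $n\int\zeta\rho\leq\int|\nabla\zeta|\rho$ for every cutoff $\zeta\geq0$, and $\phi=0$.
\end{proof}

For a metric $\gamma$ and a function $H>-k$ on $\Sigma$, and a spinor $\chi=\chi_+$, define
\[
I(\chi)=\int_\Sigma\left(\frac{4|\mathcal{D}\chi|^2}{k+H}+(k-H)|\chi|^2\right)dA,\qquad \mu(\gamma,H)=\min_{\|\chi\|_{L^2}=1}I(\chi).
\]
Completing the square shows that for any $\psi$ on $\Sigma$,
\begin{equation}\label{square}
\int_\Sigma\langle L_H\psi,\psi\rangle=I(\psi_+)-\int_\Sigma(k+H)\left|\psi_--\frac{2\mathcal{D}\psi_+}{k+H}\right|^2 .
\end{equation}
If $\chi$ is a minimizer, we call $\psi=\chi+2(k+H)^{-1}\mathcal{D}\chi$ a \emph{ground state}. It satisfies $L_H\psi=\mu\psi_+$.

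\begin{prop}\label{fill}
Under the hypotheses of Theorem \ref{main}, $\mu(\gamma,H)\geq0$. If $L_H\Phi=0$ on $\Sigma$, then $\Phi$ extends to a spinor $\psi$ on $\hat\Omega$ with $\hn\psi=0$, and with $\psi_+=0$ on $\partial\hat\Omega\setminus\Sigma$.
\end{prop}

\begin{proof}
Given $\chi$, Lemma \ref{iso} provides $\psi\in H^1(\hat\Omega)$ with $P\psi=0$, such that $\psi_+=\chi$ on $\Sigma$ and $\psi_+=0$ on the rest of the boundary. By \eqref{divW}, \eqref{mit}, and \eqref{square},
\[
2\int_{\hat\Omega}|\hn\psi|^2+\int_\Sigma(k+H)\left|\psi_--\frac{2\mathcal{D}\chi}{k+H}\right|^2\leq I(\chi).
\]
This proves the first claim. For the second take $\chi=\Phi_+$. Then $\Phi_-=2(k+H)^{-1}\mathcal{D}\chi$ and $I(\chi)=0$.
\end{proof}

Along a smooth family $(\gamma_t,H_t)$ on a compact interval, $\mu$ is Lipschitz. Ground states are uniformly bounded in $L^2$, because $\int(k+H)|\psi_-|^2=\mu+\int(H-k)|\psi_+|^2$. At a time where $\mu$ is differentiable, extend a ground state to a smooth family $\psi_t$. The nonnegative function $I_t(\psi_{t+})-\mu(t)\|\psi_{t+}\|^2$ vanishes at that time, and so does the last integral in \eqref{square}. Both have zero derivative there, so
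\begin{equation}\label{var}
\mu'=\frac{d}{dt}\int\langle L_{H_t}\psi_t,\psi_t\rangle\,dA-\mu\,\frac{d}{dt}\|\psi_{t+}\|_{L^2}^2 .
\end{equation}
By Gronwall's inequality, the condition $\mu\geq0$ is preserved whenever $\mu'\geq-C|\mu|$ almost everywhere.

\begin{prop}\label{positive}
Let $\Sigma_0$ be a graph with $Q>0$. If $H>0$ and $\mu(\gamma,H)\geq0$, then $\int V(H_0-H)\,dA\geq0$, with equality only if $H=H_0$.
\end{prop}

\begin{proof}
Form the compact collar of Section \ref{ext}. Extend a ground state off its leaf so that $\hn_\nu\psi=0$ along the leaf. There $2|P\psi|=|L_H\psi|=|\mu||\psi_+|$, by \eqref{L}. Hence \eqref{divW} gives
\[
\frac d{dt}\int\langle L_H\psi,\psi\rangle\,dA=\int N\dv W\,dA\geq-C\mu^2 .
\]
The derivative of $\|\psi_+\|^2$ is bounded by $C\|\psi\|^2$, so $\mu'\geq-C|\mu|$ by \eqref{var}. Thus $\mu\geq0$ on the final leaf.

That leaf is flat, and testing $I$ with a parallel spinor gives $\int(k-H)\,dA\geq0$. On it $V$ is constant and $H_0=k$. Both claims now follow from \eqref{mono}.
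\end{proof}

\section{Diffusion of the Mean Curvature}\label{diff}

In this section $\Sigma_0$ is a fixed graph with $Q>0$, and only $H$ varies. Put
\[
\Lambda(y)=\tfrac{k-1}{k}y^2+2|y|,
\]
so that $\Lambda(H)<Q$ wherever $|H|<\omega$. The next lemma implies that, for a ground state with $\mu=0$, the function $\rho/V$ is a subsolution of $\mathcal{A}$ on this set.

\begin{lemma}\label{bochner}
Let $\psi$ be a ground state and let $\beta\geq0$ be smooth. Then
\[
\int_\Sigma\rho\,\mathcal{A}\beta\,dA\geq\frac12\int_\Sigma V\beta\left(Q-\Lambda(H)-C|\mu|\right)\rho\,dA,
\]
where $C$ depends only on $n$ and on bounds for $|H|$ and $|\mu|$.
\end{lemma}

\begin{proof}
We have $2\mathcal{D}\psi=(a-cJ)\psi$, with the function $a=H+\mu/2$ and the constant $c=k-\mu/2$. Since $J$ anticommutes with $\mathcal{D}$, and Clifford multiplication by $da$ is skew,
\[
4\langle\mathcal{D}^2\psi,\psi\rangle=(a^2-c^2)\rho .
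\]
For the intrinsic connection, $4|\nabla\psi|^2\geq k^{-1}|2\mathcal{D}\psi|^2\geq k^{-1}(|a|-|c|)^2\rho$. The Lichnerowicz formula on $\Sigma$ now yields
\[
2\Delta\rho=4|\nabla\psi|^2+(R_\gamma+c^2-a^2)\rho\geq\left(R_\gamma+nk-\Lambda(H)-C|\mu|\right)\rho .
\]
Finally $\int\rho\,\mathcal{A}\beta=\int V\beta\,(\Delta\rho-\rho V^{-1}\Delta V)$, and \eqref{Q} gives the claim.
\end{proof}

\begin{prop}\label{diffusion}
Suppose that $H>-\omega$ and $\mu(\gamma,H)\geq0$. For each $\varepsilon>0$ there is a smooth $\tilde H>0$ with
\[
\mu(\gamma,\tilde H)\geq0,\qquad\int V\tilde H\,dA\geq\int VH\,dA-\varepsilon .
\]
\end{prop}

\begin{proof}
Choose a smooth function $\omega_1$ with $\max\{0,-H\}<\omega_1<\omega$, and let $y=H/\omega_1>-1$. Since $\Lambda(\omega_1)<Q$, there is a smooth function $\Theta$ on $[-1,\infty)$, equal to a constant $c_0>0$ on $[-1,1]$, such that
\begin{equation}\label{Theta}
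2\Theta(z)\leq\min_\Sigma\left(Q-\Lambda(\omega_1z)\right)\qquad\text{for all }z\geq-1.
\end{equation}
In particular $\Theta(z)<0$ for large $z$. Given $\delta>0$, choose a smooth $\beta>0$ on $\mathbb{R}$ with $\beta'<0$, such that $\beta(\frac12)\geq1$ and $\beta(1)\leq\delta$. Evolve $H=\omega_1y$ by
\begin{equation}\label{heat}
\partial_tH=-\mathcal{A}\big(\beta(y)\big)+V\beta(y)\Theta(y).
\end{equation}

This is a quasilinear parabolic equation in divergence form. By the maximum principle $-1\leq y\leq Y$, with $Y$ independent of $\delta$. So the solution is smooth for all time \cite{LSU}, and $H>-k$ throughout. While $\min y\leq\frac12$, the minimum increases at rate at least $c_1=c_0\min(V/\omega_1)$. Hence $H>0$ at the time $t_*=2/c_1$, which is also independent of $\delta$.

By \eqref{var}, Lemma \ref{bochner}, and \eqref{Theta},
\[
\mu'=-\int\rho\,\partial_tH\,dA=\int\rho\left(\mathcal{A}\beta-V\beta\Theta\right)dA\geq-C|\mu| .
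\]
Thus $\mu\geq0$ is preserved. Lastly, $\Theta$ is negative only where $y>1$, and there $\beta\leq\delta$. Therefore
\[
\frac d{dt}\int VH\,dA=\int V^2\beta\Theta\,dA\geq-C'\delta,
\]
with $C'$ independent of $\delta$. Take $\tilde H=H(t_*)$ with $\delta$ small.
\end{proof}

\begin{prop}\label{general}
If $H>-\omega$ and $\mu(\gamma,H)\geq0$, then $\int V(H_0-H)\,dA\geq0$, with equality only if $H=H_0$.
\end{prop}

\begin{proof}
The inequality follows from Propositions \ref{positive} and \ref{diffusion}. Assume that equality holds. By Proposition \ref{positive} it is enough to show that $H>0$.

Suppose instead that $H\leq0$ at some point. Then $Q-\Lambda(H)\geq2c>0$ on an open set. Let $\beta\geq0$ be a nonzero smooth function supported there, and put $f=-\mathcal{A}\beta+cV\beta-\delta$. For small $\delta>0$ we have $\int Vf>0$.

We claim that $\mu(\gamma,H+tf)\geq0$ for small $t>0$. This is clear if $\mu(\gamma,H)>0$. If $\mu(\gamma,H)=0$, then Lemma \ref{bochner} gives $-\int f\rho\geq\delta$ for every ground state. The right derivative of $\mu$ is the minimum of this quantity over ground states, so the claim holds again. But then $H+tf$ violates the inequality just proved.
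\end{proof}

\section{A Nonlinear Dirac Equation}\label{nonlin}

\begin{prop}\label{ppenrose}
Under the hypotheses of Theorem \ref{main}(3), $m_\infty$ is at least the right-hand side of \eqref{penrose}.
\end{prop}

\begin{proof}
Let $M=\hat\Omega\cup_\Sigma\Omega_+$. Every component of $\partial M$ covers $\Sigma_h$ or $\Sigma$, so it has outward mean curvature at least $-k\tau$. Fix $\rho_0>0$ and $\delta\in(0,1)$, and set $\rho_1=(1-\delta)\rho_0$. Choose a smooth function $B$ with $0\leq B\leq n/\delta$, equal to $n/\delta$ on $[0,\rho_1]$ and to $0$ on $[\rho_0,\infty)$.

\emph{Step 1: the equation.} In the end, let $\Phi_0$ be a unit spinor with $J\Phi_0=\Phi_0$ and with constant components in the orthonormal frame given by $\partial_s$ and flat coordinates. Let $\Phi$ be supported in the end, and equal to $e^{s/2}\Phi_0$ for large $s$. By \eqref{decay}, $|\hn\Phi|=O(e^{(1/2-n)s})$, so $\hn\Phi\in L^2$. We claim that there is a solution of
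\begin{equation}\label{NLD}
P\psi+B(|\psi|^2)\psi=0,\qquad\xi:=\psi-\Phi\in\mathcal{H}.
\end{equation}

First multiply the nonlinear term by a compactly supported cutoff with values in $[0,1]$. That term is pointwise bounded, so Lemma \ref{iso}, Rellich's theorem, and Schauder's fixed point theorem give a solution. Outside a fixed compact set there are two possibilities. Either $\Phi=0$, and then $\psi=\xi$. Or $|\Phi|$ is so large that $B|\psi|\leq\frac n4|\xi|$, since $|\psi|^2\leq\rho_0$ wherever $B\neq0$. Pairing the equation with $\xi$ therefore gives
\[
\tfrac n2\|\xi\|_{L^2}^2\leq\tfrac n4\|\xi\|_{L^2}^2+C\|\xi\|_{L^2},
\]
with $C$ independent of the cutoff. The same alternative then bounds $\|P\xi\|_{L^2}$, and hence $\|\xi\|_{H^1}$. Letting the cutoffs exhaust $M$, a subsequence converges weakly in $H^1$ and locally in $L^2$ to a solution of \eqref{NLD}.

\emph{Step 2: a vector field with nonnegative divergence.} Define $x=x(\rho)\in(0,1]$ by $x=1$ for $\rho\leq\rho_0$, and by
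\[
x(1+x)^{2k}=4^k(\rho_0/\rho)^n\qquad\text{for }\rho\geq\rho_0 .
\]
Set
\[
p=1-x^2,\qquad q=2x(1+kx),\qquad\Xi=(p+\delta)W+qZ .
\]
These weights are chosen so that $pW+qZ$ is divergence free for the radial solution on a toroidal Kottler black hole, where $p\rho$ is the static potential. By \eqref{NLD} and \eqref{divZ}, $\dv Z=(n+2B)\rho$.

Where $\rho>\rho_0$ we have $P\psi=0$ and $W=E$. The relation $\sum e_j\cdot\hn_{e_j}\psi=0$ gives $|\hn_X\psi|^2\leq\frac kn|\hn\psi|^2$ for unit $X$. Hence $2\rho|\hn\psi|^2\geq\frac n{2k}|E|^2$. Using also $\rho^2\geq|Z|^2$, $d\rho=Z+E$, and
\[
\rho\,x'(\rho)=-\frac{nx(1+x)}{1+(2k+1)x},
\]
we obtain
\begin{align*}
\rho\dv\Xi&\geq\left(\rho p'+\tfrac{n}{2k}p\right)|E|^2+\rho(p'+q')\langle E,Z\rangle+(\rho q'+nq)|Z|^2\\
&=\frac{n\,(1+(2k-1)x)}{2k\,(1+(2k+1)x)}\,\big|(1+x)E-2kxZ\big|^2\geq0 .
\end{align*}

Where $\rho\leq\rho_0$ we have $p=0$ and $q=2n$. Since $\delta B\leq n$,
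\begin{align*}
\dv\Xi&\geq2\delta|\hn\psi|^2-2\delta B^2\rho+2n(n+2B)\rho\\
&\geq2\delta|\hn\psi|^2+2nB\rho+2n^2\rho\geq0 .
\end{align*}
If $\rho\leq\rho_1$ then $B=n/\delta$, and the last expression is at least $2n(|E|+|Z|)\geq2n|d\rho|$. With $f=\min\{\rho/\rho_1,1\}$, we conclude that everywhere
\begin{equation}\label{bulk}
\dv\Xi\geq2n\rho_1|df| .
\end{equation}

\emph{Step 3: the inner boundary.} By \eqref{mit}, $-\Xi(\nu)\geq G(\rho):=\rho\,(k(1-\tau)p+q)$ on $\partial M$. For $\rho\leq\rho_0$ this equals $2n\rho$. For $\rho\geq\rho_0$, put $\lambda=(1-x)/(1+x)\in[0,1)$. Then
\[
G=2\rho_0(1-\lambda^2)^{-1/n}\left(n+(n-2)\lambda^2-2k\tau\lambda\right),
\]
and $dG/d\lambda$ is a positive multiple of $\lambda-\tau$. So $G\geq G_*:=2n\rho_0(1-\tau^2)^{k/n}$ in this range. Consequently
\begin{equation}\label{bdry}
-\Xi(\nu)\geq(1-\delta)G_*f\quad\text{on }\partial M,\qquad 2n\rho_1\geq(1-\delta)G_* .
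\end{equation}

\emph{Step 4: the flux at infinity.} The divergence theorem applies to $\zeta^2\Xi$ for every smooth cutoff $\zeta$, although $\psi$ is only in $H^1_{loc}$. Indeed, for the term $(p+\delta)W$ it is the integral of \eqref{divW} for the spinor $\zeta\sqrt{p+\delta}\,\psi$. This spinor lies in $\mathcal{H}$, because $\psi\mapsto\sqrt{p+\delta}\,\psi$ is a Lipschitz map. The other term $qZ$ is in $W^{1,1}_{loc}$. As $\Xi$ is integrable on $\hat\Omega$, cutoffs there produce no error in the limit. In the end, take translates of a fixed cutoff in $s$. These produce an average of the fluxes of $\Xi$ through the level tori in the shell $S_j=\{j\leq s\leq j+1\}$.

Write $\Xi=(1+\delta)W-x^2W+qZ$. On these tori $L_H\Phi=(k-H)\Phi$, which lies in $L^2(M)$, while $\|\xi\|_{H^1(S_j)}\to0$. By \eqref{L} and the self-adjointness of $L_H$, the averaged flux of $W$ tends to $8\pi m_\infty$.

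The set $\{|\xi|>1\}\cap S_j$ has volume tending to zero, and on the rest of $S_j$ we have $\rho=e^s(1+o(1))$. The function $x^2\sqrt\rho$ is bounded, and is $O(\rho^{1/2-2n})$ for large $\rho$. It therefore tends to zero in $L^2(S_j)$. Since $|W|\leq C\sqrt\rho\,|\hn\psi|$ and $\hn\psi\in L^2$, the term $x^2W$ does not contribute. Finally $|qZ|\leq q\rho$, where $q\rho$ is bounded and $q\rho^n\to\frac12(4\rho_0)^n$ as $\rho\to\infty$. So the limiting flux of $qZ$ is at most $\frac12(4\rho_0)^n|T|_\sigma$. Together with \eqref{bulk} and \eqref{bdry}, this gives
\begin{equation}\label{flux}
(1-\delta)G_*\left(\int_M|df|+\int_{\partial M}f\right)\leq8\pi(1+\delta)m_\infty+\tfrac12(4\rho_0)^n|T|_\sigma .
\end{equation}

\emph{Step 5: the area.} The area form of the leaves of $\Omega_+$ increases along the normal curves, and $\int_{S_j}(1-f)\to0$. Integrating along these curves gives $\int_{\Omega_+}|df|\geq\int_\Sigma(1-f)$.

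On $\Omega$, let $\bar f$ be the minimum of $1$ and the sum of $f$ over the fiber of $\hat\Omega\to\Omega$. Since $f\in W^{1,1}(\hat\Omega)$, we have $\bar f\in W^{1,1}(\Omega)$ and
\[
\int_M|df|+\int_{\partial M}f\geq\int_\Omega|d\bar f|+\int_{\Sigma_h}\bar f+\int_\Sigma(1-\bar f)\geq A .
\]
The last inequality is the coarea formula, applied to smooth approximations of $\bar f$ that equal $0$ on $\Sigma_h$ and $1$ on $\Sigma$. Insert this in \eqref{flux}, let $\delta\to0$, and write $r_0=4\rho_0$. Then for every $r_0>0$,
\[
16\pi m_\infty\geq nr_0(1-\tau^2)^{k/n}A-r_0^n|T|_\sigma .
\]
The supremum of the right-hand side occurs at $r_0^k=(1-\tau^2)^{k/n}A/|T|_\sigma$, and gives the claim.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Part (1) follows from Propositions \ref{fill} and \ref{general}.

For part (2), suppose that the mass vanishes. Then $H=H_0>0$ by Proposition \ref{general}. On $M_0$ the spinor $\Phi=e^{s/2}\Phi_0$ satisfies $\hn\Phi=0$, $\rho=V$, and $Z=dV$. By \eqref{L}, its restriction to $\Sigma_0$ lies in the kernel of $L_{H_0}=L_H$. Proposition \ref{fill} extends it to a spinor $\psi$ on $\hat\Omega$ with $\hn\psi=0$.

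Then $\rho>0$, $d\rho=Z$, and $\nabla^2\rho=\rho g$. The function $|d\rho|^2-\rho^2$ is constant, and it vanishes on $\Sigma$. Thus $\tilde s=\log\rho$ satisfies
\begin{equation}\label{hess}
|d\tilde s|=1,\qquad\nabla^2\tilde s=g-d\tilde s^2,
\end{equation}
and on $\Sigma$ we have $\tilde s=v$ and $\partial_\nu\tilde s=\kappa>0$.

On any other boundary component, \eqref{mit} gives $\nabla\tilde s=-\nu$. Such a component is a level set of $\tilde s$ with outward mean curvature $-k$, so it cannot cover $\Sigma$. The covering therefore has degree one, and $\hat\Omega=\Omega$ is compact. Every integral curve of $\nabla\tilde s$ now runs from $\Sigma_h$ to $\Sigma$. Hence $\Sigma_h$ is a nonempty connected level set, $\{\tilde s=s_h\}$. By \eqref{hess}, $g=d\tilde s^2+e^{2\tilde s}\tilde\sigma$ on $\Omega=\{s_h\leq\tilde s\leq v\}$, for some metric $\tilde\sigma$ on $\Sigma$. Comparing induced metrics on $\Sigma$ gives $\tilde\sigma=e^{-2v}(\gamma-dv^2)=\sigma$. This proves (2), the converse being clear.

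Inequality \eqref{penrose} follows from \eqref{minf} and Proposition \ref{ppenrose}. To see that the constant is optimal for $\tau<1$, consider the Kottler black hole
\begin{equation}\label{kottler}
g=\frac{dr^2}{r^2\lambda^2}+r^2\sigma,\qquad\lambda=\sqrt{1-(r_0/r)^n},
\end{equation}
on $r_1\leq r\leq r_2$, where $\lambda(r_1)=\tau$. The level tori have $H=k\lambda$, and $A=r_1^k|T|_\sigma$. As $r_2\to\infty$,
\[
8\pi m^S_{BY}(\Sigma)=k|T|_\sigma r_2^n\,(1-\lambda(r_2))\longrightarrow\tfrac k2|T|_\sigma(1-\tau^2)r_1^n,
\]
so the two sides of \eqref{penrose} agree in the limit. For $\tau=1$, equality occurs in (2). \qed

\begin{remark}
If $\Sigma$ is flat, then under the hypotheses of (3) we have the stronger bound
\[
\frac1{|\Sigma|}\int_\Sigma H\,dA\leq(n-1)\sqrt{1-(1-\tau^2)\left(A/|\Sigma|\right)^{\frac n{n-1}}},
\]
with equality for every slab in \eqref{kottler}. Indeed, take $\Sigma_0=\{s=0\}$, extend along the level tori, and let a bar denote the average over a leaf. By \eqref{total}, $\bar\eta'=\frac n2(\overline{\eta^{-1}}-\bar\eta)$. Since $\bar\eta\cdot\overline{\eta^{-1}}\geq1$, the quantity $e^{ns}(1-\bar\eta^2)$ is nonincreasing. Its limit is $16\pi m_\infty/(k|T|_\sigma)$, and Proposition \ref{ppenrose} applies.
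\end{remark}

\appendix
\section{Examples}\label{app}

Here we prove Proposition \ref{sharp}. Throughout, $n=3$.

\subsection*{The inner boundary and the topology}
As observed in \cite[Appendix A]{AHK}, the Horowitz-Myers geon is a solid torus with $R=-6$, whose large coordinate tori are flat with constant mean curvature $H>2$ tending to $2$. The region between two large tori gives (a).

Next, truncate the geon at such a torus and scale it up slightly, so that $R>-6$ and still $H>2$. If $\Sigma\subset\partial\Omega$ is compressible, the loop theorem gives $\Omega\cong(S^1\times D^2)\#\Omega'$, with $\Sigma=\partial(S^1\times D^2)$. Scale up any metric on $\Omega'$ until $R>-6$ and $|H|<2$ on $\partial\Omega'$. The Gromov-Lawson connected sum \cite{GL} preserves $R>-6$, and produces a metric of negative mass on $\Omega$.

\subsection*{The mean curvature threshold}
The idea is to let two distant parts of $\Sigma$ be the faces of a thin slab, with the potential much larger on one face.

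Fix $a>1$ and a large flat torus $(T^2,\sigma)$. On the unit disc $D$ choose compactly supported cutoffs $0\leq\zeta_1,\zeta_2\leq1$, with $\zeta_1=1$ near $\operatorname{supp}\zeta_2$ and $\int_D(1-a\zeta_2)\,dx<0$. Let $f\geq1$ equal a large constant $f_1$ near a disc $D_1\subset T^2$ of radius $1/f_1$, and equal $1$ near a disjoint unit disc $D_0$. We may arrange that $\int_{T^2\setminus D_1}f^3dA_\sigma$ is bounded independently of $f_1$.

Both discs are unit discs for $f^2\sigma$. Using a neighborhood of an arc that joins them, choose a metric $g_1$ on $\Omega=T^2\times[0,1]$ that induces $f^2\sigma$ on $\Sigma$ and contains a Riemannian product $D\times[0,1]$ with ends $D_0,D_1\subset\Sigma$. For large $L$, replace $L^2g_1$ on this product by
\[
L^{2-4\zeta_1}dt^2+L^2e^{2\phi}dx^2,\qquad\phi=\zeta_2\,(ar-a^2r^2),\quad r=t/L .
\]
On $\operatorname{supp}\zeta_2$, $r$ is arclength in the $t$ direction. Horizontal derivatives contribute $O(L^{-2}\log^2L)$ to the scalar curvature. Hence
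\[
R=-4\phi_{rr}-6\phi_r^2+o(1)=a^2(8\zeta_2-6\zeta_2^2)+o(1)\geq-o(1),
\]
and $R=o(1)$ off the product. The outward mean curvature tends to $2a\zeta_2$ on $D_1$, to $-2a\zeta_2$ on $D_0$, and to $0$ on the rest of $\partial\Omega$.

The induced metric on $\Sigma$ is $e^{2v}\sigma$, where $v=\log(Lf)+\phi$. To make it that of the graph of $v$, add $t\,(d_x\phi|_{t=1})^2$ on the product, and a fixed extension of $(d\log f)^2$ away from it. This changes the curvatures by $o(1)$. By \eqref{graph}, $H_0\to2$, $Q\to6$, and $\omega\to2$, while
\[
8\pi L^{-3}m^S_{BY}(\Sigma)\longrightarrow2f_1\int_D(1-a\zeta_2)\,dx+O(1),
\]
where the $O(1)$ term is bounded independently of $f_1$. So the mass is negative if first $f_1$ and then $L$ are large. Since $H\geq-2a-o(1)$, taking $a$ close to $1$ proves (b).

\subsection*{The reference surface}
Let $\Sigma_0$ be a graph with $H_0>0$, and suppose that
\[
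\Pi=(H_0+\kappa)\gamma-h_0
\]
has a negative direction at some point. We first show that (1) fails for $\Sigma_0$.

Fix $\phi\in C^\infty(\Sigma_0)$, and let $\Omega_t$ be the region between a low level torus $\Sigma_h$ and the normal graph of $t\phi$. Perturb $(b,V)$ away from $\Sigma_h$, so that the induced metric and the potential on the outer boundary become those of $\Sigma_0$. Then make a conformal change, trivial on the outer boundary, to restore $R=-6$ and $H=2$ on $\Sigma_h$. This is possible for small $t$, because the linearization is coercive: it is $-8\Delta+24$, with a Dirichlet condition on $\Sigma$ and the Robin condition $\partial_\nu+1$ on $\Sigma_h$. Call the result $(g_t,N_t)$. Using a bounded trace extension, the first order term of the total perturbation has $H^1$ norm at most $C\|\phi\|_{H^{1/2}}$.

With the inner normal on $\Sigma_h$, consider
\[
\mathcal{S}(g,N)=\int N(R+6)+2\int_\Sigma NH+2\int_{\Sigma_h}N(2-H),
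\]
so that $\mathcal{S}(g_t,N_t)=2\int_\Sigma VH(g_t)$. This is the Einstein-Hilbert action of $g+N^2d\vartheta^2$ with the Gibbons-Hawking boundary term, and so its Hessian is a bounded form on $H^1$. Let $\mathbf{h}_t$ and $\mathbf{K}_t$ be the first and second fundamental forms of the outer boundary of $\Omega_t\times S^1$ in $b+V^2d\vartheta^2$. Let $\mathbf{p}_t$ be the density $(\operatorname{tr}\mathbf{K}_t)\mathbf{h}_t-\mathbf{K}_t$, with indices raised. The first variation of $\mathcal{S}$ at $(b,V)$ is $\int\mathbf{p}_t\cdot\delta\mathbf{h}$, both for changes of metric and for displacements of the boundary. Hence
\begin{align*}
\mathcal{S}(g_t,N_t)-\mathcal{S}(g_0,N_0)={}&\int_0^t\!\!\int\mathbf{p}_{t'}\cdot\dot{\mathbf{h}}_{t'}\,dt'+\int\mathbf{p}_t\cdot(\mathbf{h}_0-\mathbf{h}_t)\\
&+t^2O(\|\phi\|^2_{H^{1/2}})+O(t^3).
\end{align*}
The first two terms add up to $-\frac{t^2}2\int\dot{\mathbf{p}}\cdot\dot{\mathbf{h}}+O(t^3)$. Here $\dot{\mathbf{h}}=2\phi\mathbf{K}$ and $\dot{\mathbf{K}}=-\nabla^2\phi+O(\phi)$, and $\mathbf{p}_0$ is divergence free. Integrating by parts gives
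\[
16\pi m^S_{BY}(\Sigma)=t^2\left(\int_\Sigma V\,\Pi(\nabla\phi,\nabla\phi)\,dA+O(\|\phi\|^2_{H^{1/2}})\right)+O(t^3).
\]
Let $\phi$ be a bump function times an oscillation of frequency $j$ in the negative direction. The integral is then at most $-cj^2$, and the error is $O(j)$. So the mass is negative for large $j$ and small $t$, while $H>0$.

It remains to find such a graph with $Q>-\varepsilon$. By \eqref{graph}, any 2-jet of $u$ with $u>0$ and $\sigma+\nabla^2u>0$ is realized by a strictly convex graph over a large torus. To see this, take $u+\frac12|x|^2$ to be a regularized maximum of $\frac12|x|^2+\delta$ and a strictly convex function of linear growth with the required jet.

Choose the jet so that $h_0=a\gamma$ and $\kappa=a/4$ at a point, with $a>0$ small. In normal coordinates at this point, pass to the normal graph of $\frac32aj^{-2}\zeta\cos(jx^1)$, where $\zeta$ is a cutoff with small support that equals $1$ near the point, and $j$ is large. On $\operatorname{supp}\zeta$, up to arbitrarily small errors, one principal curvature equals $a$ and the other ranges over $[-a/2,5a/2]$. Thus $H_0>0$ and $Q\geq-2a^2$ everywhere, while $\Pi$ has an eigenvalue close to $-a/4$ somewhere. This proves (c). \qed

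\end{document}
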